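\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\q}{\mathfrak q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main-theorem}{Main Theorem}
\numberwithin{equation}{section}

\title[Instability at every amplitude]{Instability of periodic waves at every amplitude\\ for KdV equations with fractional dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectral stability on the line of periodic traveling waves of the Korteweg-de Vries equation with fractional dispersion of order $\alpha$. Bronski and Hur showed that a nondegenerate wave is unstable if a certain cubic polynomial has a non-real root. We remove the nondegeneracy assumptions and prove that the wave is also unstable if the roots are all negative. We then evaluate the sharpened criterion without an explicit profile and without an asymptotic limit. For $1/3<\alpha\leq1/2$, which is the entire mass critical and supercritical range in which the energy is subcritical, every periodic ground state is spectrally unstable, whatever its amplitude and period.
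\end{abstract}

\section{Introduction}\label{S:intro}

We are concerned with periodic traveling waves of equations of Korteweg-de Vries (KdV) type
\begin{equation}\label{E:gen}
u_t-\mathcal Mu_x+f(u)_x=0,
\end{equation}
where $u=u(x,t)$ is real valued and $\mathcal M$ is a Fourier multiplier with symbol $m$. The example of main interest is
\begin{equation}\label{E:fKdV}
u_t-\Lambda^\alpha u_x+(u^2)_x=0,\qquad \Lambda=\sqrt{-\partial_x^2},\quad 0<\alpha<2.
\end{equation}
It is the Benjamin-Ono equation for $\alpha=1$ and becomes the KdV equation at $\alpha=2$. Its scaling preserves the $L^2$-norm if $\alpha=1/2$ and the energy if $\alpha=1/3$.

After a Galilean transformation and a scaling, a periodic traveling wave of \eqref{E:fKdV} reads $v(x-ct)$, where $v$ is $2\pi$-periodic, has mean zero and satisfies
\begin{equation}\label{E:profile}
\Lambda^\alpha v+cv=v^2-2p,\qquad p:=\tfrac12\la v^2\ra .
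\end{equation}
Brackets denote the mean over a period, and $\la\phi,\psi\ra=\la\phi\overline\psi\ra$. We call $v$ a \emph{single-lobe wave} if it is smooth and even, $v'<0$ on $(0,\pi)$, and $c>-1$. We call it a \emph{ground state} if it minimizes $\la(\Lambda^\alpha+c)\phi,\phi\ra$ among real functions of mean zero with $\la\phi^3\ra=\la v^3\ra$. For $\alpha>1/3$, smooth ground states exist for every $c>-1$ \cite{NLP}. They range from nearly sinusoidal waves to trains of solitary pulses. The spectral problem to be studied on $L^2(\mathbb R)$ is
\[
\mu\phi=\partial_xL\phi,\qquad L:=\Lambda^\alpha+c-2v .
\]

\medskip

The instability of wave trains to slow modulations goes back to Benjamin and Feir \cite{BF} and to Whitham \cite{W}. For local equations it was related rigorously to the spectrum near the origin in \cite{BJ,BNR}, among others. Bronski and Hur \cite{BH} treated nonlocal Hamiltonian equations. Under nondegeneracy assumptions, they proved that three eigenvalues leave the origin with slopes given by the roots of a cubic polynomial, so that a negative discriminant implies instability. Agreement with Whitham's theory for nonlocal equations was shown in \cite{CMP}.

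Such a criterion is hard to evaluate unless the profile is known. For \eqref{E:fKdV} it was evaluated in \cite{BH} analytically at $\alpha=1$ and numerically at some other values. The spectrum is known at $\alpha=2$ by integrability \cite{BD}. Waves of small amplitude are treated in \cite{J,MR,KD}, and solitary waves, which are unstable for $1/3<\alpha<1/2$, in \cite{KS,An}. At arbitrary amplitude, Natali, Le and Pelinovsky \cite{NLP} showed that nondegenerate ground states are spectrally stable to perturbations \emph{of the same period} exactly when $dp/dc\geq0$; see also \cite{HJ}. To our knowledge, the fate of these waves under other perturbations has remained open at intermediate amplitudes.

\medskip

Our result sharpens the criterion of \cite{BH} for \eqref{E:fKdV} and settles the question for $1/3<\alpha\leq1/2$. Let $L_\circ$ be the compression of $L$ to even functions of mean zero. When it is invertible, put
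\[
\dot v=-L_\circ^{-1}v,\qquad r=\la\dot v,v\ra,\qquad z_0=c+4r,
\]
so that $r=dp/dc$ along the family of waves. Put also
\[
K=\la\Lambda^\alpha v,v\ra,\qquad \beta=1-2\alpha,\qquad X=\tfrac12\alpha(3\alpha-1)K-2\alpha^2cp,
\]
and define the cubic polynomial
\begin{equation}\label{E:G}
G(z)=(z-z_0)\big(r(z+\alpha c)^2+2\beta pz+X\big)+4\big(r(z+\alpha c)-2\alpha p\big)^2 .
\end{equation}

\begin{main-theorem}\leavevmode
\begin{itemize}
\item[(A)] Let $0<\alpha<2$. If a single-lobe wave is spectrally stable, then $L_\circ$ is invertible, $r>0$, the three roots of $G$ are real, and at least one of them is nonnegative.
\item[(B)] Let $1/3\leq\alpha\leq1/2$. Every smooth solution $v=2\sum_{n\geq1}v_n\cos nx$ of \eqref{E:profile} with all $v_n>0$ is spectrally unstable. In particular, if $1/3<\alpha\leq1/2$, then every ground state is spectrally unstable, for every $c>-1$.
\end{itemize}
\end{main-theorem}

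The reality of the roots in (A) is the criterion of \cite{BH}. The condition on their sign is new, and so is the absence of nondegeneracy assumptions. The sign condition concerns all Floquet exponents at once: we show that eigenvalues of negative energy cannot pass through the origin, and so must be shared equally between the two halves of the imaginary axis. Part (B) applies as well to the nonconstant minimizers constructed in \cite[Section~3]{BH}. Its proof rests on a structural fact: for $\alpha\leq1$ the Fourier coefficients of the profile form a completely monotone sequence.

Several tools are borrowed. Counting by Krein signature is standard; see \cite{HK}, for instance. The use of $xv'$ in a Pohozaev identity comes from \cite{BH}. Our auxiliary fields are a form of the extension of Caffarelli and Silvestre \cite{CS}, used for this equation in \cite{FL}. Positivity in Fourier space goes back to Albert \cite{Al}. The product rule for Hankel and Toeplitz matrices is familiar from \cite{GG}, and the Perron-Frobenius argument for positive semidefinite matrices is in the spirit of Lieb \cite{Li}.

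Part (B) asserts spectral instability. We do not prove that the discriminant of $G$ is always negative, nor do we decide the stability of all waves for $\alpha>1/2$ or $\alpha<1/3$.

Section~\ref{S:abstract} treats \eqref{E:gen}. Part (A) is proved in Section~\ref{S:KdV} and part (B) in Section~\ref{S:eval}.

\section{Abstract framework}\label{S:abstract}

\subsection{Preliminaries}
Let $u(x-ct)$ be a $2\pi$-periodic traveling wave of \eqref{E:gen}, and let $L=\mathcal M+c-f'(u)$.

\begin{assumption}\label{A:m}\rm
The function $f'(u)$ is smooth. The symbol $m$ is real, even and continuous, it tends to $+\infty$, and $\sup_\xi|m(\xi+\tau)-m(\xi)|/(1+|m(\xi)|)\to0$ as $\tau\to0$.
\end{assumption}

Write $D=-i\partial_x$, $D_\tau=D+\tau$ and $L_\tau=e^{-i\tau x}Le^{i\tau x}$. With $\mu=i\omega$, the Bloch decomposition leads to
\begin{equation}\label{E:Bloch}
D_\tau L_\tau\phi=\omega\phi,\qquad \phi\text{ $2\pi$-periodic},\quad 0\leq\tau<1 .
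\end{equation}
Non-real eigenvalues come in conjugate pairs, and each $i\omega$ belongs to the $L^2(\mathbb R)$-spectrum of $\partial_xL$; see \cite{J}, for instance. The wave is \emph{spectrally stable} if all eigenvalues of \eqref{E:Bloch} are real for all $\tau$, and \emph{spectrally unstable} otherwise. The \emph{index} of a Hermitian form is the largest dimension of a subspace on which it is negative definite.

\subsection{Balance of Krein signatures}

\begin{theorem}[Balance]\label{T:balance}
Under Assumption~\ref{A:m}, suppose that $L_\tau$ is invertible for every $\tau\in(0,1)$, and let $n$ be its index. If the wave is spectrally stable, then $n$ is even. If moreover $n>0$, then for every $\tau\in(0,1)$ there is a nontrivial solution of \eqref{E:Bloch} with
\[
\omega>0\quad\text{and}\quad\la L_\tau\phi,\phi\ra\leq0 .
\]
\end{theorem}

\begin{proof}
By continuity, $n$ does not depend on $\tau$. The form domain of $L_\tau$, with the product $\la L_\tau\,\cdot,\cdot\ra$, is a Pontryagin space of index $n$. On it, $S_\tau=L_\tau^{-1}D_\tau^{-1}$ is compact, injective, self-adjoint and norm continuous in $\tau$. Its eigenvalues are the numbers $1/\omega$, and they are real. Hence its root spaces $E_\omega$ are finite dimensional, nondegenerate and mutually orthogonal. Let $k_\pm(\tau)$ be the sum of their indices over $\pm\omega>0$.

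We claim that $k_++k_-=n$. Clearly $k_++k_-\leq n$. Remove the finitely many $E_\omega$ of positive index. The orthogonal complement is invariant and has index $n-k_+-k_-$. Pontryagin's theorem \cite{P} states that a self-adjoint operator in a Pontryagin space of positive index has a nonpositive eigenvector. The remaining $E_\omega$ are positive definite, so the claim follows.

The Riesz projection at each $1/\omega$ varies continuously with $\tau$, and the signature of its range is locally constant. Thus $k_\pm$ are lower semicontinuous. Their sum is constant, so both are constant. Complex conjugation gives $k_+(\tau)=k_-(1-\tau)$, whence $k_+=k_-=n/2$. Finally, a root space of positive index contains a nonpositive eigenvector, because an eigenvector at the foot of a nontrivial Jordan chain is neutral.
\end{proof}

\section{Application: KdV equations with fractional dispersion}\label{S:KdV}

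Throughout this section $0<\alpha<2$ and $v$ is a single-lobe wave. From \eqref{E:profile},
\begin{equation}\label{E:range}
Lv'=0,\qquad L1=c-2v,\qquad Lv=-v^2-2p,
\end{equation}
and $N:=\la v^3\ra=K+2cp>0$. In particular $\la Lv,v\ra=-N<0$.

\subsection{Nondegeneracy}
We quote two facts about $L$ on periodic functions from \cite[Section~3]{HJ}; see also \cite[Section~3.2]{BH} and \cite{FL}. Their proofs use only that $v$ is smooth, even and monotone on $(0,\pi)$.
\begin{itemize}
\item[(O1)] On odd functions $L\geq0$, and its kernel there is spanned by $v'$.
\item[(O2)] An eigenfunction for the $j$-th eigenvalue of $L$, $j\leq3$, changes sign at most $2(j-1)$ times in a period.
\end{itemize}
Let $\Y$ be the space of even functions orthogonal to $1$ and $v$.

\begin{lemma}[Constrained positivity]\label{L:Y}
If $v$ is spectrally stable, then $L\geq0$ on $\Y$. If $L\geq0$ on $\Y$, then $L_\circ$ is invertible, has index one, and $r\geq0$. If in addition $r>0$, then $L$ is positive definite on $\Y$ and
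\begin{equation}\label{E:test}
r\la L\phi,\phi\ra+|\la\phi,v\ra|^2\geq0\qquad\text{for all even $\phi$ of mean zero.}
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in\Y$, the odd primitive $\partial_x^{-1}\phi$ is orthogonal to $v'$. By (O1), $B=-\partial_x^{-1}L^{-1}\partial_x^{-1}$ defines a bounded form on $\Y$ that is positive on nonzero vectors. Suppose that $L$ has a negative direction in $\Y$. The lowest eigenvalue of $L+\mu^2B$ on $\Y$ is negative at $\mu=0$ and, by compactness, positive for large $\mu$. Hence $(L+\mu^2B)\phi=a_0+a_1v$ for some $\mu>0$ and some nonzero $\phi\in\Y$. Then $\phi+\mu L^{-1}\partial_x^{-1}\phi+a_1v'/\mu$ is an eigenfunction of $\partial_xL$ with eigenvalue $\mu$. This proves the first assertion.

Now let $L\geq0$ on $\Y$. Then $L_\circ$ has index one, and $L$ has index at most two. Suppose that $L_\circ\chi=0$ with $\chi\neq0$ real. Then $\chi\perp v$, for otherwise some $v-\theta\chi$ would be a negative direction in $\Y$. By \eqref{E:range}, $L\chi=0$ and $\chi\perp1,v,v^2$. By (O2), $\chi$ changes sign at most twice in $(0,\pi)$. Some nonzero polynomial in $v$ of degree at most two therefore has the same sign as $\chi$, a contradiction.

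If $r\neq0$, the even functions of mean zero split $L$-orthogonally into $\Y$ and the span of $\dot v$, and $\la L\dot v,\dot v\ra=-r$. The remaining assertions follow.
\end{proof}

Assume from now on that $L\geq0$ on $\Y$. Using \eqref{E:range} we find
\begin{equation}\label{E:vdot}
\begin{gathered}
L\dot v=-v-2r,\qquad L(1-2\dot v)=z_0,\\
L_\circ^{-1}\Lambda^\alpha v=c\dot v-v,\qquad \la\dot v,\Lambda^\alpha v\ra=2p-cr .
\end{gathered}
\end{equation}
The function $\eta=1-2\dot v$ has mean one, is $L$-orthogonal to functions of mean zero, and satisfies $\la L\eta,\eta\ra=z_0$. Consequently, on even functions,
\begin{equation}\label{E:index}
\text{$L$ has index $1$ if $z_0\geq0$, and index $2$ if $z_0<0$.}
\end{equation}
Its kernel there is trivial if $z_0\neq0$, and is spanned by $\eta$ if $z_0=0$.

\subsection{Pohozaev identity techniques}
We localize $\Lambda^\alpha$ by means of
\[
|\xi|^\alpha=\int_0^\infty\frac{s^2\xi^2}{s^2+\xi^2}\,d\nu(s),\qquad d\nu=\frac2\pi\sin\Big(\frac{\pi\alpha}2\Big)s^{\alpha-3}\,ds .
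\]
Consider families $\Phi=(\phi,(\phi_s)_{s>0})$ with $\phi\in L^2(0,\pi)$ and $\phi_s\in H^1(0,\pi)$, for which
\[
\q(\Phi)=\frac1\pi\int_0^\pi\Big((c-2v)|\phi|^2+\int_0^\infty\big(|\phi_s'|^2+s^2|\phi_s-\phi|^2\big)\,d\nu\Big)dx
\]
is finite. We identify functions on $(0,\pi)$ with their even periodic extensions. For fixed $\phi$, the minimum of $\q$ is $\la L\phi,\phi\ra$. It is attained at the \emph{lift} $\widetilde\phi$, given by $\phi_s=s^2(s^2-\partial_x^2)^{-1}\phi$. Families with first component zero are $\q$-positive and $\q$-orthogonal to all lifts. Thus the index and kernel of $\q$ are those of $L$ on even functions.

Write $\widetilde v=(v,(v_s))$; a subscript $s$ never denotes a derivative. By the maximum principle, $v_s$ decreases strictly on $(0,\pi)$, and $v(\pi)<v_s(\pi)<0<v_s(0)<v(0)$. Put
\[
d=-v(\pi),\qquad e_s=v_s(\pi)+d\in(0,d).
\]
Then $v_s''(\pi)=s^2e_s>0$ and $v_s''(0)<0$. Evaluating \eqref{E:profile} at $\pi$ gives
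\begin{equation}\label{E:bR}
b:=\int s^2e_s\,d\nu=2p-cd-d^2,\qquad 0<R:=\frac12\int s^2e_s^2\,d\nu<\frac{bd}2 .
\end{equation}
We use the trace functionals $\ell_y(\Phi)=\int v_s''(y)\phi_s(y)\,d\nu$ for $y=0,\pi$, and the families
\[
\Psi=(v',(v_s')),\qquad Z=\big(xv',(xv_s'-s\partial_sv_s)\big).
\]
Both solve $(s^2-\partial_x^2)\phi_s=s^2\phi$ on $(0,\pi)$. Moreover $\int s^3\partial_sv_s\,d\nu=\alpha\Lambda^\alpha v$. An integration by parts in $x$ therefore gives
\begin{equation}\label{E:PsiZ}
\q(\Phi,\Psi)=\frac1\pi\big(\ell_\pi(\Phi)-\ell_0(\Phi)\big),\qquad
\q(\Phi,Z)=\alpha\la\phi,\Lambda^\alpha v\ra+\ell_\pi(\Phi).
\end{equation}
Note that $\ell_0(\Psi)=\ell_\pi(\Psi)=0$, so that $\q(\Psi)=0$.

\begin{lemma}[Pohozaev identities]\label{L:poho}
We have $X=\alpha(h+\beta cp)$, where
\begin{equation}\label{E:h}
h:=\tfrac12(3\alpha-1)K-cp=3\big(2pd-\tfrac12cd^2-\tfrac13d^3-R\big)>0 .
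\end{equation}
In particular $X>0$ if $1/3\leq\alpha\leq1/2$. If $z_0\neq0$, there is a family $\Xi$ with
\begin{equation}\label{E:Xi}
\q(\Phi,\Xi)=\ell_\pi(\Phi)\quad\text{for all }\Phi,\qquad \q(\Xi)=G(0)/z_0 .
\end{equation}
\end{lemma}

\begin{proof}
Means of products with $xv'$ are taken over $(0,\pi)$. We have
\[
\la xv',1\ra=-d,\qquad \la xv',v\ra=\tfrac12d^2-p,\qquad \la xv',v^2\ra=-\tfrac13(d^3+N).
\]
Computing $\q(\widetilde v,Z)$ from \eqref{E:PsiZ} and as $\la Lv,xv'\ra$, we obtain
\[
\alpha K+2R-bd=\tfrac13(d^3+N)+2pd .
\]
That is, $\frac23h=\frac13d^3+2pd+bd-2R$, and \eqref{E:h} follows from \eqref{E:bR}. For $1/3\leq\alpha\leq1/2$, the positivity of $X$ follows from its definition if $c<0$, and from \eqref{E:h} if $c\geq0$.

Let $\Xi=Z-\alpha\widetilde y$, where $y$ is the even solution of $Ly=\Lambda^\alpha v$. The first identity in \eqref{E:Xi} follows from \eqref{E:PsiZ}. An integration by parts in $s$ gives $\ell_\pi(Z)=\alpha R$, so that
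\[
\q(\Xi)=\alpha\big(R-\la\Lambda^\alpha v,xv'\ra\big)+\alpha^2\la y,\Lambda^\alpha v\ra .
\]
By \eqref{E:profile}, \eqref{E:h} and the three means above, $R-\la\Lambda^\alpha v,xv'\ra=\frac12(1-\alpha)K$. By \eqref{E:vdot}, $y=c\dot v-v-2(2p-cr)\eta/z_0$, whence
\[
\la y,\Lambda^\alpha v\ra=-K+c(2p-cr)+4(2p-cr)^2/z_0 .
\]
Therefore $\q(\Xi)=-X-\alpha^2c^2r+4\alpha^2(2p-cr)^2/z_0=G(0)/z_0$.
\end{proof}

\begin{proposition}[No crossing at the origin]\label{P:inv}
If $G(0)>0$, then $L_\tau$ is invertible for every $\tau\in(0,1)$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be spanned by $\Psi$ if $z_0\geq0$, and by $\Psi$ and $\Xi$ if $z_0<0$. In the second case $\q(\Psi,\Xi)=0$ and $\q(\Xi)<0$. Thus $\mathcal N$ is nonpositive and meets $\ker\q$ trivially. By \eqref{E:index} its dimension is the index of $\q$. It follows that $\q\geq0$ on the $\q$-orthogonal complement $\mathcal N^\perp$.

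Suppose that $L\phi=0$ and $\phi(x+2\pi)=\lambda\phi(x)$, where $\lambda=e^{2\pi i\tau}\neq1$. Then $\phi$ is smooth. Let $\phi_s=s^2(s^2-\partial_x^2)^{-1}\phi$, and let $\Phi^\pm$ be the families $x\mapsto(\phi(\pm x),(\phi_s(\pm x)))$ on $(0,\pi)$. Integrations by parts give
\[
\q(\Phi^\pm,\Psi)=0,\qquad \q(\Phi^+)+\q(\Phi^-)=0 .
\]
By the first relation and \eqref{E:PsiZ}, $\ell_\pi(\Phi^\pm)=\ell_0(\Phi^\pm)$. But $\ell_0(\Phi^+)=\ell_0(\Phi^-)$ and $\ell_\pi(\Phi^+)=\lambda\ell_\pi(\Phi^-)$, so all four traces vanish. Hence $\Phi^\pm\in\mathcal N^\perp$, and the second relation gives $\q(\Phi^\pm)=0$.

By the Cauchy-Schwarz inequality, $\Phi^\pm$ are orthogonal to $\mathcal N^\perp$, so they lie in $\mathcal N+\ker\q$. If $z_0<0$, they have no component along $\Xi$, because they are orthogonal to it. Therefore $\Phi^\pm=a_\pm\Psi+b_\pm\widetilde\eta$, with $b_\pm=0$ unless $z_0=0$.

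Matching $\phi_s'$ at $0$ and $\pm\pi$ gives $a_+=-a_-$ and $a_+=-\lambda a_-$, so $a_\pm=0$. Since $\eta_s\to1$ uniformly as $s\to0$, matching $\phi_s$ gives $b_+=b_-$ and $b_+=\lambda b_-$. Thus $\phi=0$.
\end{proof}

\subsection{The spectrum near the origin}
The symbol $|\xi|^\alpha$ is not smooth at zero, and $r$ may vanish. We therefore derive the normal form directly, keeping the zero mode apart.

For $0<\tau<1$, \eqref{E:Bloch} reads $A\phi=0$, with $A=L_\tau-\omega D_\tau^{-1}$. On the modes $n\neq0$, $A-L$ is multiplication by
\[
\frac{\alpha\tau|n|^\alpha-\omega}{n}+\frac{\frac12\alpha(\alpha-1)\tau^2|n|^\alpha+\omega\tau}{n^2}+\cdots,
\]
which is analytic near $(\tau,\omega)=(0,0)$. Furthermore $A1=c+\tau^\alpha-\omega/\tau-2v$. By (O1) and Lemma~\ref{L:Y}, the compression of $L$ to $\{1,Dv\}^\perp$ is invertible. Eliminating this subspace, we see that for small $(\tau,\omega)$, $A$ has a kernel exactly when
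\[
\begin{pmatrix}\tau^\alpha-\omega/\tau+m_{00}&m_{01}\\ m_{01}&m_{11}\end{pmatrix}
\]
is singular. The $m_{jk}$ are analytic in $(\tau,\omega)$. By the reflection $n\mapsto-n$, $m_{00}$ and $m_{11}$ are even and $m_{01}$ is odd.

Put $\varrho=\tau+|\omega|$ and $g=\alpha\tau\Lambda^\alpha v-\omega v$, the first order part of $ADv$. By \eqref{E:vdot},
\begin{align*}
m_{00}&=c-4\la L_\circ^{-1}v,v\ra+O(\varrho^2)=z_0+O(\varrho^2),\\
m_{01}&=2\la L_\circ^{-1}g,v\ra+O(\varrho^3)=2r(\omega+\alpha c\tau)-4\alpha p\tau+O(\varrho^3),\\
m_{11}&=\tfrac12\alpha(\alpha-1)K\tau^2+2p\omega\tau-\la L_\circ^{-1}g,\overline g\ra+O(\varrho^4)\\
&=r(\omega+\alpha c\tau)^2+2\beta p\omega\tau+X\tau^2+O(\varrho^4).
\end{align*}
The small eigenvalues are therefore the zeros of
\begin{equation}\label{E:D}
\begin{aligned}
\mathcal D(\tau,\omega)&:=(\omega-\tau^{1+\alpha}-\tau m_{00})m_{11}+\tau m_{01}^2\\
&=\tau^3G(\omega/\tau)+O(\tau^{1+\alpha}\varrho^2+\varrho^5).
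\end{aligned}
\end{equation}
By Hurwitz's theorem, each root $z$ of $G$ yields an eigenvalue $\omega=z\tau+o(\tau)$. A non-real root thus implies instability, as in \cite{BH}.

\begin{lemma}[The degenerate case]\label{L:deg}
If $r=0$, then $v$ is spectrally unstable.
\end{lemma}

\begin{proof}
The nonzero odd function $D^{-1}\dot v$ is orthogonal to $Dv$, since $r=0$. The Neumann series for the eliminated block gives $m_{11}(0,\omega)=-C\omega^4+O(|\omega|^6)$, where $C=\la L^{-1}D^{-1}\dot v,D^{-1}\dot v\ra>0$ by (O1). Hence
\[
m_{11}=2\beta p\omega\tau+X\tau^2-C\omega^4+O(\tau\varrho^3+\varrho^6),\qquad m_{01}=O(\tau+\varrho^3).
\]
If $\beta\neq0$, then $\tau^{-5/3}\mathcal D(\tau,\tau^{1/3}z)\to z^2(2\beta p-Cz^3)$. If $\beta=0$, then $X>0$ by Lemma~\ref{L:poho}, and $\tau^{-5/2}\mathcal D(\tau,\tau^{1/2}z)\to z(X-Cz^4)$. Both limits are locally uniform and have non-real zeros, so Hurwitz's theorem applies.
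\end{proof}

\begin{proof}[Proof of the Main Theorem {\rm(A)}]
Let $v$ be stable. By Lemma~\ref{L:Y} and Lemma~\ref{L:deg}, $L_\circ$ is invertible and $r>0$. By \eqref{E:D}, the roots of $G$ are real. Suppose that all are negative. The leading coefficient of $G$ is $r$, so $G>0$ on $[0,\infty)$.

By Proposition~\ref{P:inv}, $L_\tau$ is invertible for $0<\tau<1$. Its index is positive, since $\la L_\tau v,v\ra\to-N$ as $\tau\to0$. Theorem~\ref{T:balance} provides, along a sequence $\tau_j\to0$, eigenvalues $\omega_j>0$ and unit eigenfunctions $\phi_j$ with $\la L_{\tau_j}\phi_j,\phi_j\ra\leq0$. These are bounded in $H^{\alpha/2}$. Passing to a subsequence, $\phi_j\to\phi\neq0$ in $L^2$, $\la L\phi,\phi\ra\leq0$, and $\omega_j\to\omega\in[0,\infty]$.

If $\omega=\infty$, then \eqref{E:Bloch} forces each Fourier coefficient of $\phi$ to vanish, which is impossible.

If $0<\omega<\infty$, then $DL\phi=\omega\phi$, so $\phi\perp1,v$. By (O1) and Lemma~\ref{L:Y}, $\phi$ is a multiple of $v'$. This contradicts $\omega\neq0$.

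If $\omega=0$, then $\mathcal D(\tau_j,\omega_j)=0$ for large $j$. But $\tau^3G(\omega/\tau)$ is bounded below by a positive multiple of $\varrho^3$ for $\tau,\omega>0$, and this contradicts \eqref{E:D}.
\end{proof}

\section{Evaluation at ground states}\label{S:eval}

\subsection{Periodic traveling waves}
We call a smooth solution $v=2\sum_{n\geq1}v_n\cos nx$ of \eqref{E:profile} \emph{Fourier positive} if all $v_n>0$. Put $v_0=0$ and $v_{-n}=v_n$. Then \eqref{E:profile} reads
\begin{equation}\label{E:fourier}
(n^\alpha+c)v_n=\sum_{k\in\mathbb Z}v_kv_{n-k},\qquad n\geq1,
\end{equation}
and Fourier positivity implies $c>-1$.

\begin{lemma}[Positivity]\label{L:gs}
Every ground state is Fourier positive after a translation.
\end{lemma}

\begin{proof}
Let $v=\sum v_ne^{inx}$ be a ground state and $v^*=\sum|v_n|e^{inx}$. The quadratic forms agree and $\la v^3\ra\leq\la(v^*)^3\ra$. By minimality and homogeneity, equality holds, and $v^*$ is also a ground state. By \eqref{E:fourier}, its Fourier support together with $0$ is a subgroup $k\mathbb Z$. If $k>1$, then $v^*(x/k)$ has the same cubic mean and a smaller quadratic form, so $k=1$. Equality of the cubic means now forces $v_1v_n\overline{v_{n+1}}>0$ for all $n\geq1$. Thus $v$ is a translate of $v^*$.
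\end{proof}

The same proof applies to the nonconstant minimizers without a constraint on the mean that are constructed in \cite[Section~3]{BH}.

\begin{proposition}[Complete monotonicity]\label{P:CM}
Let $0<\alpha\leq1$ and let $v$ be Fourier positive. There is a positive measure $\sigma$ on $[0,1)$ such that
\begin{equation}\label{E:CM}
v_n=\int\rho^{n-1}\,d\sigma(\rho),\qquad n\geq1 .
\end{equation}
In particular $v$ is a single-lobe wave, and $v_{n+1}/v_n$ is nondecreasing.
\end{proposition}

\begin{proof}
For $i,j\geq0$, let $\mathsf T_{ij}=v_{i-j}$, $\mathsf H_{ij}=v_{i+j+1}$ and $\mathsf H'_{ij}=v_{i+j+2}$. On Hilbert-Schmidt matrices, define self-adjoint operators
\[
(\mathbb M_k\mathsf A)_{ij}=\big((i+j+k)^\alpha+c\big)\mathsf A_{ij}-(\mathsf{TA}+\mathsf{AT})_{ij},\qquad k=1,2 .
\]
Splitting the sum in \eqref{E:fourier} gives
\[
\mathbb M_1\mathsf H=0,\qquad \mathbb M_2\mathsf H'=\mathsf F,\quad\text{where }\mathsf F_{ij}=v_{i+1}v_{j+1}.
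\]
Regard $\mathbb M_1$ as a matrix indexed by pairs $\mathbf i=(i,j)$. Its off-diagonal entries $-a_{\mathbf{ij}}$ are nonpositive, and it is irreducible since $v_1>0$. For finitely supported $\mathsf A$, its quadratic form equals
\[
\frac12\sum_{\mathbf i\neq\mathbf j}a_{\mathbf{ij}}\mathsf H_{\mathbf i}\mathsf H_{\mathbf j}\Big|\frac{\mathsf A_{\mathbf i}}{\mathsf H_{\mathbf i}}-\frac{\mathsf A_{\mathbf j}}{\mathsf H_{\mathbf j}}\Big|^2 .
\]
By Fatou's lemma, $\mathbb M_1\geq0$ and its kernel is spanned by $\mathsf H$. Hence $\mathbb M_2\geq0$, with trivial kernel.

Both semigroups $e^{-t\mathbb M_k}$ preserve positive semidefinite matrices. Indeed, $\xi\mapsto e^{-t\xi^\alpha}$ is the Laplace transform of a positive measure for $\alpha\leq1$. So the matrix $(e^{-t(i+j+k)^\alpha})$ is positive semidefinite, and entrywise multiplication by it preserves this property. So does $\mathsf A\mapsto e^{t\mathsf T}\mathsf Ae^{t\mathsf T}$, and Trotter's formula gives the assertion.

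Let $\mathsf E$ be the matrix whose only nonzero entry is $\mathsf E_{00}=1$. As $t\to\infty$, $e^{-t\mathbb M_1}\mathsf E$ tends to a positive multiple of $\mathsf H$. Moreover $\mathsf H'=\int_0^\infty e^{-t\mathbb M_2}\mathsf F\,dt$. Thus $\mathsf H$ and $\mathsf H'$ are positive semidefinite. Stieltjes' solution of the moment problem gives \eqref{E:CM} with $\sigma$ on $[0,\infty)$, and $\sigma$ is carried by $[0,1)$ because $v_n\to0$.

Log-convexity follows from the Cauchy-Schwarz inequality. Finally,
\[
v'=-2\sin x\int\frac{1-\rho^2}{(1-2\rho\cos x+\rho^2)^2}\,d\sigma<0\qquad\text{on }(0,\pi).\qedhere
\]
\end{proof}

\subsection{Two variational estimates}
From now on $0<\alpha\leq1/2$, $v$ is Fourier positive, $L\geq0$ on $\Y$, and $r>0$. Put
\[
\delta=\tfrac56\alpha\leq\tfrac5{12},\qquad \zeta=12p^2/N .
\]
By convexity, $2^\alpha-1\leq2(\sqrt2-1)\alpha\leq\delta$. Put also
\[
P=\sum_{n\geq1}nv_n^2,\qquad T=\sum_{i,j\geq1}ij\,v_iv_jv_{i+j}.
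\]

\begin{lemma}\label{L:est}
We have
\begin{equation}\label{E:est}
4r\leq\frac{2P^2}T\leq\zeta,\qquad \zeta^2+2\delta c\zeta\leq8\delta p,\qquad \zeta-2d\leq\frac{\zeta d^2}{2p}.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting $L(Dv)=0$ shows that the $n$-th Fourier coefficient of $L\Lambda v$ is $-4\sum_{j\geq1}jv_jv_{n+j}$ for $n\geq1$. Hence
\begin{equation}\label{E:Lambda}
\la L\Lambda v,\Lambda v\ra=-8T,\qquad \la\Lambda v,v\ra=2P,
\end{equation}
and \eqref{E:test} gives $4r\leq2P^2/T$.

By Proposition~\ref{P:CM}, $\kappa_{ij}=v_{i+j}/(v_iv_j)$ is nondecreasing in each index. Note that $p=\sum_{n\geq1}v_n^2$ and $N=6\sum_{i,j\geq1}\kappa_{ij}v_i^2v_j^2$. The probability weights $nv_n^2/P$ stochastically dominate $v_n^2/p$. Therefore $T/P^2\geq N/(6p^2)$, which is $2P^2/T\leq\zeta$.

For $n=1,2$, \eqref{E:fourier} reads
\[
1+c=2\sum_{j\geq1}\kappa_{1j}v_j^2,\qquad 2^\alpha+c=\frac1{\kappa_{11}}+2\sum_{j\geq1}\kappa_{2j}v_j^2 .
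\]
Subtracting, $\kappa_{11}\geq1/\delta$. So $y:=N/(3p)=4p/\zeta$ satisfies $y\geq2p/\delta$ and $y\geq1+c$. Thus $y(y-c)\geq2p/\delta$, which is the second assertion.

The functions $v+d\geq0$ and $\cos x$ both decrease on $(0,\pi)$. Chebyshev's inequality with the weight $v+d$ gives
\[
\la v+d\ra\la(v+d)^2\cos x\ra\geq\la(v+d)^2\ra\la(v+d)\cos x\ra .
\]
By \eqref{E:profile}, this says $d(1+c+2d)\geq2p+d^2$. Hence $2p\leq d(y+d)$, which is the third assertion.
\end{proof}

\begin{lemma}\label{L:gram}
If $z_0>0$, then $G(0)/z_0\geq2R+b^2/(c+\zeta)$.
\end{lemma}

\begin{proof}
Let $J=-\ell_\pi(\widetilde{\Lambda v})$. We first show that $0\leq J\leq4v_1b$. Let $g(t)=1/(e^t+\rho)$. Since $n/(n^2+s^2)=\int_0^\infty e^{-nt}\cos st\,dt$, we have
\[
\sum_{n\geq1}(-\rho)^{n-1}\frac{ns^2}{n^2+s^2}=s^2\int_0^\infty g\cos st\,dt=\int_0^\infty(1-\cos st)g''\,dt .
\]
This lies in $[0,2]$, because $g''>0$ and $|g'(0)|\leq1$. By \eqref{E:CM}, $0\leq-(\Lambda v)_s(\pi)\leq4v_1$, and the bounds on $J$ follow. Moreover $(1+c)v_1=2\sum_{k\geq1}v_kv_{k+1}\leq2p\leq2P$. Therefore $cJ\leq8Pb$.

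Consider the three families $\widetilde1$, $\widetilde{\Lambda v}$ and $(0,(e_s))$. By \eqref{E:Lambda}, their Gram matrix for $\q$ is
\[
\begin{pmatrix}c&-4P&0\\-4P&-8T&0\\0&0&2R\end{pmatrix},
\]
and $\ell_\pi$ takes the values $b$, $-J$ and $2R$ on them. Put $z_1=c+2P^2/T$. By \eqref{E:est}, $0<z_0\leq z_1\leq c+\zeta$. The upper block has determinant $-8Tz_1<0$, so the span is nondegenerate of index one.

By \eqref{E:index}, $\q\geq0$ on its orthogonal complement. Projecting $\Xi$ onto the span and using \eqref{E:Xi}, we obtain
\[
\frac{G(0)}{z_0}=\q(\Xi)\geq2R+\frac{8Tb^2+J(8Pb-cJ)}{8Tz_1}\geq2R+\frac{b^2}{c+\zeta}.\qedhere
\]
\end{proof}

\subsection{The sign of the cubic polynomial}

\begin{proposition}\label{P:sign}
Under the standing assumptions, if $X>0$ then $G>0$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Since $\beta\geq0$ and $X>0$, \eqref{E:G} shows that $G(z)>0$ whenever $z\geq0$ and $z>z_0$. If $z_0=0$, then $c=-4r<0$ and $G(0)=4\alpha^2(2p-cr)^2>0$. It remains to consider $z_0>0$ and $0\leq z\leq z_0$.

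The relations still to be used are \eqref{E:G}, \eqref{E:bR}, \eqref{E:h}, \eqref{E:est} and Lemma~\ref{L:gram}. They are homogeneous if $z,c,r,d,\zeta$ have weight one, $p,b$ weight two, and $X,h,R$ weight three. We may therefore normalize $c^2+8p=1$. Put
\[
u_0=\frac{1-c}2,\qquad u_-=u_0-d,\qquad V(u)=\frac{u^2}2-\frac{u^3}3,\qquad E=R+V(u_-).
\]
Then
\[
2p=u_0(1-u_0),\qquad b=u_-(1-u_-),\qquad c+2d=1-2u_-,\qquad h=3(V(u_0)-E).
\]
Since $b>0$, we have $0<u_-<1$ and $E>0$. Define
\[
\Theta=\frac12\Big(1-(1-\alpha)c-\frac\alpha{z_0}\Big)=u_0-\frac{2\alpha(2p-cr)}{z_0}.
\]
Using $X=\alpha(h+\beta cp)$ and $3V(u_0)+cp=u_0/2$, we find
\begin{equation}\label{E:G0}
-G(0)/z_0=\tfrac12\alpha(\Theta-6E).
\end{equation}
More generally,
\begin{multline}\label{E:split}
G(z)=(z-z_0)\Big(\frac\alpha2(\Theta-6E)+\Theta z+\frac{\Theta-\beta u_0}{2\alpha}z^2\Big)\\
+z_0z\Big(\Theta+\frac{\Theta-(1-\alpha)u_0}{\alpha}z\Big)^2 .
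\end{multline}
Indeed, by \eqref{E:G0}, both sides expand to
\[
rz^3+\beta(2p-cr)z^2+\big(X+\alpha^2c^2r-2pz_0+2\alpha c(2p-cr)\big)z+G(0).
\]
If $\Theta\leq0$, the first term in \eqref{E:split} is positive for $0\leq z<z_0$ and vanishes at $z_0$. The second is nonnegative, and it is positive at $z_0$. So it suffices to prove that $\Theta\leq0$.

By \eqref{E:est}, $(\zeta+\delta c)^2\leq\delta(1-c^2)+\delta^2c^2\leq\delta$. Hence
\begin{equation}\label{E:zeta}
\zeta\leq\sqrt\delta-\delta c,\qquad z_0\leq c+\zeta\leq\sqrt\delta+(1-\delta)c .
\end{equation}

\smallskip\noindent\emph{Case 1: $c\leq-2/5$.} We must show that $z_0(1+(1-\alpha)|c|)\leq\alpha$. The function
\[
t\mapsto\big(\sqrt\delta-(1-\delta)t\big)\big(1+(1-\alpha)t\big)
\]
is concave, and its derivative at zero is $(1-\alpha)\sqrt\delta-(1-\delta)<0$. So it decreases for $t\geq0$, and by \eqref{E:zeta} it suffices to bound it at $t=2/5$. Since $\sqrt\delta\leq\frac34\delta+\frac13$, its value there is at most
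\[
\Big(\frac{23}{24}\alpha-\frac1{15}\Big)\Big(\frac75-\frac25\alpha\Big)=\alpha-\frac{230\alpha^2-221\alpha+56}{600}<\alpha,
\]
because $221^2<4\cdot230\cdot56$.

\smallskip\noindent\emph{Case 2: $c>-2/5$.} We claim that $\zeta-2d\leq1/3$. Otherwise $0<2d<\zeta-1/3$, and the last inequality in \eqref{E:est} gives
\[
\frac13<\frac{\zeta(\zeta-1/3)^2}{8p}.
\]
If $c\geq0$, then $\zeta^2\leq8\delta p$ and $\zeta\leq\sqrt\delta$, so the right side is at most $\delta^{3/2}<1/3$. If $c<0$, then $8p\geq21/25$ and $\zeta\leq\frac23+\frac16$, so it is at most $\frac56\cdot\frac14\cdot\frac{25}{21}<\frac13$. This proves the claim.

Consequently
\[
c+\zeta\leq1-2u_-+\frac1{3-2u_-}=\frac{4(1-u_-)^2}{3-2u_-}=\frac{2b^2}{3V(u_-)} .
\]
By \eqref{E:G0} and Lemma~\ref{L:gram},
\[
3\alpha E-\tfrac12\alpha\Theta=\frac{G(0)}{z_0}\geq2R+\tfrac32V(u_-)\geq\tfrac32E\geq3\alpha E .
\]
Therefore $\Theta\leq0$.
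\end{proof}

\begin{proof}[Proof of the Main Theorem {\rm(B)}]
Let $1/3\leq\alpha\leq1/2$, and suppose that a Fourier positive wave is spectrally stable. It is a single-lobe wave by Proposition~\ref{P:CM}. By Lemma~\ref{L:Y} and part (A), $L\geq0$ on $\Y$, $r>0$, and $G$ has a nonnegative root. But $X>0$ by Lemma~\ref{L:poho}, so this contradicts Proposition~\ref{P:sign}. The assertion about ground states follows from Lemma~\ref{L:gs}.
\end{proof}

\begin{remark}\rm
At $\alpha=1/2$ the roots of $G$ sum to zero when $r>0$, so they cannot all be negative. Hence every ground state with $L\geq0$ on $\Y$ is then unstable to long wavelength perturbations, by \eqref{E:D} or Lemma~\ref{L:deg}. For $0<\alpha<1/3$, our proof gives the instability of each Fourier positive wave with $X>0$.
\end{remark}

\begin{remark}\rm
For the Benjamin-Ono waves, $v_n=\rho^n$, $c=2p-1$, $r=1/2$ and $K=2p(1+p)$. Then $G(z)=\frac12(z^2-1)(z-c-2)$, and the conditions in part (A) hold at every amplitude.
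\end{remark}

\end{document}
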